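\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\mad}{\operatorname{mad}}
\allowdisplaybreaks

\begin{document}

\title{The exact density threshold for vertex cutsets\\ of small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large $k$, we determine exactly the edge density below which a large graph must have a vertex cutset of chromatic number less than $k$. It equals
$$\min_{s\in\mathbb{N}}\left(\frac{k+s-2}{2}+\frac{k+(k-1)\lceil k/s\rceil}{k+s-1}\right)=\frac k2+\sqrt{2k}+O(1).$$
For $k=2$, this expression gives the constant in the Chen--Yu theorem on independent cutsets, and for $k=3$, it gives the conjectured constant for forest cutsets. We also show that the threshold for $k$-degenerate cutsets is $\frac k2+(1+o(1))\sqrt{2k}$. Finally, every large graph of maximum degree $\Delta$ has a cutset all of whose subgraphs have average degree at most $\Delta-(1-o(1))\sqrt{2\Delta\ln\Delta}$, where the subtracted term is optimal up to a factor of $2+o(1)$.\\[3mm]
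{\bf Keywords:} Vertex cutset; chromatic number; degeneracy; fragile graph
\end{abstract}

\section{Introduction}

Chen and Yu \cite{chyu} proved that a graph of order $n$ without an independent cutset has at least $2n-3$ edges. A conjecture of Kaneko (see \cite{nvv}), posed independently by Chernyshev, Rauch, and Rautenbach \cite{crr}, states that a graph without a cutset inducing a forest has at least $3n-6$ edges. The best known lower bound is $\frac{19}{8}n-O(1)$, and it rises to $\frac{80}{31}n-O(1)$ if all bipartite cutsets are excluded \cite{bog}.

Aubian, Bonamy, Bourneuf, Fontaine, and Picasarri-Arrieta \cite{aub} studied the general question behind these statements. Let $\ell_k$ be the supremum of all $\ell$ such that every graph of sufficiently large order $n$ with fewer than $\ell n$ edges has a cutset of chromatic number less than $k$. The values $\ell_1=1$ and $\ell_2=2$ and the conjectured value $\ell_3=3$ suggest that $\ell_k=k$, but they showed that $\ell_k=(1+o(1))\frac k2$. Hartel, Rauch, and Rautenbach \cite{hrr} proved that large graphs without a $k$-degenerate cutset have at least $\big(\frac k2+\Omega(\sqrt k)\big)n$ edges. An earlier construction of Bessy, Rauch, Rautenbach, and Souza \cite{brrs} yields $\ell_k\leq \frac k2+O(\sqrt k\log k)$. To our knowledge, $\ell_k$ was not known for any $k\geq 3$. We determine it for all but finitely many $k$.

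All graphs are finite and simple. A set $S$ of vertices of a graph $G$ is a {\it cutset} if $G-S$ is disconnected. The chromatic number and the degeneracy of a vertex set are those of the subgraph it induces, and $\mad(S)$ is the largest average degree of a subgraph of $G[S]$. For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ with a neighbor in $B$, and let $N[B]=B\cup N(B)$. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. For a positive integer $k$, let
$$\rho_k=\min_{s\in\mathbb{N}}\left(\frac{k+s-2}{2}+\frac{k+(k-1)\lceil k/s\rceil}{k+s-1}\right),$$
where $\mathbb N=\{1,2,\ldots\}$. The second fraction lies between $k/s$ and $\lceil k/s\rceil$, and so
\begin{equation}\label{erho}
k+2\sqrt{2k}-2\leq 2\rho_k\leq k+2\sqrt{2k}+1.
\end{equation}

The number $\rho_k$ comes from the following construction. Let $s$ attain the minimum, and let $d=\lceil k/s\rceil$. Start with a clique $K$ of order at least $k+(k-1)d$, and add any number of disjoint cliques of order $k+s-1$. In each added clique, give the vertices pairwise disjoint sets of neighbors in $K$, so that $s$ vertices share $k$ neighbors as equally as possible, and the other $k-1$ vertices have $d$ neighbors each. Then any $s$ vertices of an added clique have at least $k$ neighbors in $K$ altogether. If a set $S$ contains no clique of order $k$, then it misses at least $s$ vertices of each added clique, and one of these has a neighbor in $K\setminus S$. Thus $S$ is not a cutset. For every large $n$, we obtain a graph of order $n$ with $\rho_kn+O_k(1)$ edges in which every cutset contains a clique of order $k$. In particular, $\ell_k\leq\rho_k$ for every $k$.

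Our main result says that this construction is optimal.

\begin{theorem}\label{theorem1}
Let $k$ be sufficiently large. Every graph of order $n\geq k^2$ with fewer than $\rho_kn$ edges has a cutset of chromatic number less than $k$. Consequently, $\ell_k=\rho_k$.
\end{theorem}

The first values of $\rho_k$ are
$$1,\quad 2,\quad 3,\quad 4,\quad \tfrac{34}{7},\quad \tfrac{11}{2},\quad \tfrac{32}{5},\quad 7.$$
The formula therefore agrees with the theorem of Chen and Yu and with Kaneko's conjecture. The choice $s=3$ shows that $\ell_k<k$ for every $k\geq 5$. Our proof needs $k$ to be very large, and it does not settle Kaneko's conjecture.

\begin{problem}
Is $\ell_k=\rho_k$ for every $k$? Is $\rho_k$ also the threshold for $(k-2)$-degenerate cutsets?
\end{problem}

For the second question, we can show that the first two terms agree. This gives the optimal constant in the bound of \cite{hrr}.

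\begin{theorem}\label{theorem2}
Let $\varepsilon>0$, and let $k$ be sufficiently large. Every graph of order $n\geq k^2$ with fewer than $\big(\frac k2+(1-\varepsilon)\sqrt{2k}\big)n$ edges has a $(k-2)$-degenerate cutset.
\end{theorem}

The vertices of $K$ in our construction have very large degree, and the answer changes when such vertices are forbidden. Bessy et al.\ \cite{brrs} proved that large graphs of maximum degree $\Delta\geq 3$ have cutsets inducing maximum degree at most $\Delta-3$. They asked whether $3$ can be replaced by an unbounded function of $\Delta$, and showed that any such function is $O(\sqrt\Delta\log\Delta)$. They also proposed the average degree of a minimal cutset as a measure of sparseness. For this second measure, we find the correct order of magnitude.

\begin{theorem}\label{theorem3}
Let $\varepsilon>0$, and let $\Delta$ be sufficiently large.
\begin{enumerate}[(i)]
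\item Every graph of order at least $\Delta^2$ and maximum degree at most $\Delta$ has a cutset $S$ with $\mad(S)\leq\Delta-(1-\varepsilon)\sqrt{2\Delta\ln\Delta}$.
\item There are arbitrarily large connected graphs of maximum degree at most $\Delta$ in which every cutset contains a clique of order at least $\Delta-(2+\varepsilon)\sqrt{2\Delta\ln\Delta}$.
\end{enumerate}
\end{theorem}

The bound in (i) passes to every minimal cutset contained in $S$. Hence the optimal guarantee is $\Delta-\Theta(\sqrt{\Delta\log\Delta})$ for each of the average degree, the degeneracy, the chromatic number, and the clique number of a minimal cutset. Part (ii) is the construction of \cite{brrs} with its parameters balanced.

All our cutsets are neighborhoods of small sets of vertices with almost equal neighborhoods. Cutsets of this kind appear in \cite{brrs}, and local degree counting also underlies the earlier bounds for forest and degenerate cutsets. Here the small set is chosen mostly at random. This shows that edges leaving a near-clique help to exclude sparse cutsets only if they end at vertices of large degree, where they can be counted a second time. Section~\ref{section2} contains the proofs.

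\section{Proofs}\label{section2}

A {\it $p$-random subset} of a set $P$ contains each element of $P$ independently with probability $p$. We use a form of the tail bound of Gavinsky, Lovett, Saks, and Srinivasan \cite{glss}.

\begin{lemma}\label{ltail}
Let $B$ be a $p$-random subset of a finite set $P$, and let $L\geq 1$. Let $Y_1,\ldots,Y_m$ take values in $[0,1]$, where $Y_i$ depends only on $B\cap P_i$, and each element of $P$ lies in at most $L$ of the sets $P_i$. If $Y=\sum Y_i$ has mean $\mu>0$, then
$\Pr[Y\leq\mu-t]\leq\exp\big(-\frac{t^2}{2L\mu}\big)$ for every $t>0$.
\end{lemma}
\begin{proof}
Finner's inequality \cite{fin} states that $\mathbb{E}\prod f_i\leq\prod(\mathbb{E}f_i^L)^{1/L}$ for nonnegative functions $f_i$ of $B\cap P_i$. For $\lambda>0$, we have $e^{-\lambda Y_i}\leq 1-(\lambda-\lambda^2/2)Y_i$. Hence $\mathbb{E}e^{-\lambda Y/L}\leq\exp(-(\lambda-\lambda^2/2)\mu/L)$. Apply Markov's inequality with $\lambda=t/\mu$.
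\end{proof}

\begin{lemma}\label{lcover}
Let $P$ and $Z\neq\emptyset$ be disjoint vertex sets such that every vertex of $P$ has at most $L$ neighbors in $Z$, where $L\geq1$. Let $B$ be a $p$-random subset of $P$, where $p<1$, and let $\mu_0=|Z|(1-p)^{e(P,Z)/|Z|}$. Then $|Z\setminus N(B)|\geq\mu_0/2$ with probability at least $1-\exp(-\frac{\mu_0}{8L})$.
\end{lemma}
\begin{proof}
The mean of $|Z\setminus N(B)|$ is $\mu=\sum_{z\in Z}(1-p)^{|N(z)\cap P|}$, which is at least $\mu_0$ by convexity. Apply Lemma~\ref{ltail} with $t=\mu/2$.
\end{proof}

The proofs of Theorems~\ref{theorem1} and~\ref{theorem2} begin in the same way. Let $k$ be large, and let $k\leq\theta\leq k+3\sqrt k$. Suppose that $G$ has order at least $k^2$, average degree less than $\theta$, and no $(k-2)$-degenerate cutset. Asymptotic notation refers to $k\to\infty$, and {\it with high probability} means with probability $1-o(1)$.

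Let $\tau=k^{0.6}$ and $\eta=\frac{\tau}{3k}$. A vertex is {\it low} if its degree is at most $k+\tau$, and {\it high} otherwise. A high vertex is {\it rich} if it has more than $k+\tau$ high neighbors, and {\it poor} otherwise. Define the {\it weight} of a vertex $y$ and the {\it charge} of a low vertex $u$ by
$$w(y)=\begin{cases}1&\mbox{if $y$ is low,}\\ 2-\theta/\deg(y)&\mbox{if $y$ is poor,}\\ 2&\mbox{if $y$ is rich,}\end{cases}
\qquad\mbox{and}\qquad c(u)=\sum_{y\in N(u)}w(y).$$
Every high vertex has weight at least $1+\eta$.

\begin{lemma}\label{lcluster}
There is a set $X$ of low vertices with the following properties, where $Q$ consists of $X$ and all high vertices that are adjacent to all but at most $k^{0.9}$ vertices of $X$.
\begin{enumerate}[(a)]
\item Every vertex of $X$ has degree at least $k$, and $\sum_{u\in X}c(u)<\theta|X|$.
\item $|X|\geq k-k^{0.95}$ and $|Q|\leq k+5\tau$.
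\item Every vertex of $X$ is adjacent to all but at most $8\tau$ vertices of $X$, and the closed neighborhoods of any two vertices of $X$ differ in at most $8\tau$ vertices.
\item Every vertex of $X$ has at most $5\tau$ neighbors outside $Q$, and $e(X,V(G)\setminus Q)\leq 4k^{3/2}$.
\item Every low vertex outside $X$ has at most $3k^{0.95}$ neighbors in $Q$.
\item For some $v\in X$, the set $Q$ contains every subgraph of $G[N(v)]$ of minimum degree at least $k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a low vertex $v$, the set $N(v)$ is a cutset. So the largest subset of $N(v)$ inducing minimum degree at least $k-1$ is not empty. Let $K(v)$ be this subset together with $v$. Every vertex of $K(v)$ has at least $k$ neighbors in $K(v)$. In particular, $\deg(v)\geq k$ and $|N[v]\setminus K(v)|\leq\tau$. If $y\in K(v)$ is low, then $N[y]$ and $N[v]$ share at least $k+1$ vertices, and hence differ in at most $2\tau$ vertices.

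For a low vertex $v$ with fewer than $k^{0.95}$ high neighbors, let $X(v)$ be the set of low vertices $u$ with $|N[u]\cap N[v]|\geq 2k^{0.95}$. For each such $u$, the set $K(u)\cap K(v)$ has more than $k^{0.95}$ vertices, so it contains a low vertex. Thus $N[u]$ and $N[v]$ differ in at most $4\tau$ vertices. It follows that any two of the sets $X(v)$ are equal or disjoint.

Give each vertex an amount equal to its degree, and let each high vertex $y$ send $w(y)-1$ to each low neighbor. Every high vertex keeps at least $\theta$, and every low vertex $u$ ends with $c(u)$. A low vertex in none of the sets $X(v)$ has at least $k^{0.95}$ high neighbors, so its charge is at least $k+\eta k^{0.95}\geq\theta$. Since the average degree is less than $\theta$, some set $X=X(v)$ satisfies (a).

Let $K=K(v)$. The set $K\cap X$ consists of all low vertices of $K$, so $|K\cap X|\geq k-k^{0.95}$. Each of them has at most $\tau$ neighbors outside $K$, whereas each vertex of $Q\setminus K$ has at least $k/2$ neighbors in $K\cap X$. Hence $|Q\setminus K|\leq3\tau$. This gives (b), (c), and (e). It also shows that each vertex of $K$ is adjacent to all but $O(\tau)$ vertices of $X$. Thus $K\subseteq Q$, which gives (f) and the first part of (d). Finally, each $u\in K\cap X$ has at most $\deg(u)-k$ neighbors outside $Q$. By (a), we obtain $e(X,V(G)\setminus Q)\leq 3\sqrt k|X|+15\tau^2\leq4k^{3/2}$.
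\end{proof}

Fix $X$ and $Q$ as in Lemma~\ref{lcluster}, and let $\overline Q=V(G)\setminus Q$. Note that $|Q\setminus X|=o(k)$. If $B\subseteq X$ is not empty and $|B|=O(\sqrt k)$, then $|N[B]|=o(k^2)$, so $N(B)$ is a cutset.

Let $\gamma=e^{-163}$. Call a set $B\subseteq X$ {\it spread} if
\begin{itemize}
\item every low vertex in $N(X)$ has at most $(1-\gamma)k$ neighbors in $N(B)$, and
\item every poor vertex in $N(X)$ has at most $(1-\gamma)k$ high neighbors in $N(B)$.
\end{itemize}

\begin{lemma}\label{lspread}
Let $B_1,P\subseteq X$ and $p\leq\frac12$ satisfy $e(B_1,\overline Q)\leq\frac23k$ and $p\cdot e(P,\overline Q)\leq20k$. If $B_0$ is a $p$-random subset of $P$, then, with high probability, every subset of $B_0\cup B_1$ is spread.
\end{lemma}
\begin{proof}
Let $y\in N(X)$ be low or poor. Let $A$ be the set of its neighbors in the first case, and of its high neighbors in the second. Then $|A|\leq k+\tau$ and $|A\cap Q|=o(k)$. We may assume that $|A|>(1-\gamma)k$, so $Z=A\setminus(Q\cup N(B_1))$ has at least $k/4$ vertices. Since $1-p\geq e^{-2p}$, Lemma~\ref{lcover} applies with $L=5\tau$ and $\mu_0\geq e^{-160}k/4$. With probability $1-\exp(-\Omega(k^{0.4}))$, at least $2\gamma k$ vertices of $A$ have no neighbor in $B_0\cup B_1$. A union bound over the $O(k^2)$ choices of $y$ completes the proof.
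\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Suppose that $G$ is a counterexample, and let $\theta=2\rho_k$. Since $(k-2)$-degenerate graphs are $(k-1)$-colorable, the preceding discussion applies by \eqref{erho}. The definition of $\rho_k$ implies that
\begin{equation}\label{etheta}
\theta\leq k+a-2+2b-\frac{2(ab-k)}{k+a-1}\qquad\mbox{for all $a,b\in\mathbb N$ with $ab\geq k$.}
\end{equation}

For the vertex $v$ in Lemma~\ref{lcluster}(f), the cutset $N(v)$ contains a $k$-critical subgraph, and this subgraph lies in $Q$. Hence $\chi(G[Q])=k+s-1$ for some $s\geq2$. Fix a coloring of $G[Q]$ with $k+s-1$ color classes. Let $U$ be the set of vertices of $X$ that form a class by themselves. Only $O(\tau)$ vertices lie in classes of order at least $2$, so $|X\setminus U|=O(\tau)$ and $|U|=(1+o(1))k$. Since the coloring is optimal, every vertex of $U$ has a neighbor in every other class. Its degree is therefore at least $k+s-2$, and Lemma~\ref{lcluster}(a) gives $s\leq4\sqrt k$.

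Call a class {\it blocked} if it contains a rich vertex, or has at least three vertices, or consists of two vertices that each have at least $\gamma k/4$ neighbors in $\overline Q$. Let $j$ be the number of blocked classes, and let $h$ be the number of other classes disjoint from $U$. Thus
$$|U|+j+h=k+s-1\qquad\mbox{and}\qquad j,h=o(k).$$
For $u\in U$, let $r(u)$ be the number of its rich neighbors in $\overline Q$, and let $t(u)$ be the number of its other neighbors in $\overline Q$. We extend $r$ and $t$ to subsets of $U$ by summation.

\begin{claim}\label{claim1}
Every spread set $B\subseteq U$ of order $s$ satisfies $r(B)\geq k-j$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim1}]
Suppose that $r(B)\leq k-1-j$. The coloring of $Q\setminus B$ has $k-1$ classes, of which $k-1-j$ are not blocked. We extend it to all vertices of the cutset $S=N(B)$ without using a new color, which is a contradiction.

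First, consider the high vertices of $S\setminus Q$ with at least $\gamma k/4$ neighbors in $X$. By Lemma~\ref{lcluster}(d), there are $O(\sqrt k)$ of them. Each has more than $k^{0.9}$ non-neighbors in $X$, and all but $O(\tau)$ of these lie in $U\setminus B$. So we can add these high vertices to distinct classes $\{u\}$ with $u\in U\setminus B$.

Next, let $R$ be the set of rich vertices of $S$ that are still uncolored. Let $\mathcal C$ be the set of classes that were not blocked and have not just received a rich vertex. Our assumption gives $|R|\leq|\mathcal C|$, and we have $|\mathcal C|=k-o(k)$. Each vertex of $R$ has at most $\gamma k/4+o(k)\leq\gamma k/3$ colored neighbors. Each class in $\mathcal C$ has at most two vertices, each of which is poor or in $X$. If it has two, then one of them has fewer than $\gamma k/4$ neighbors in $\overline Q$. Since $B$ is spread, the class has at most $(1-3\gamma/4)k$ neighbors in $R$.

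Add isolated dummy vertices to $R$ until $|R|=|\mathcal C|$. Form a bipartite graph by joining $y\in R$ to $C\in\mathcal C$ if $y$ has no neighbor in $C$. The degrees are at least $|\mathcal C|-\gamma k/3$ in $R$ and at least $\gamma k/2$ in $\mathcal C$. By Hall's theorem, there is a perfect matching, and we use it to color $R$.

Each remaining poor vertex of $S$ has at most $(1-\gamma)k$ high neighbors in $S$ and fewer than $\gamma k/4$ neighbors in $X$. So these vertices can be colored greedily. Finally, each low vertex of $S\setminus X$ has at most $(1-\gamma)k$ neighbors in $S$, and, after discarding the vertices outside $S$, these can be colored greedily too.
\end{proof}

Let
$$d=\left\lceil\frac{k-j}{s}\right\rceil,\qquad \sigma=sd-(k-j),\qquad\mbox{and}\qquad z=k+s+j-2+2d-\theta.$$
Then $d\geq2$ and $0\leq\sigma<s$. Since $(s+j)d-k=\sigma+j(d-1)$, inequality \eqref{etheta} gives
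\begin{equation}\label{ez}
z\geq\frac{2(\sigma+j(d-1))}{|U|+2j+h}\geq0.
\end{equation}

\begin{claim}\label{claim2}
$\displaystyle\sum_{u\in U}\big(2d-2r(u)-t(u)\big)>(z+\eta h)|U|\geq2\sigma$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim2}]
For a class $C$ disjoint from $U$, let
$$W(C)=\sum_{y\in C}w(y)|N(y)\cap U|-3\sqrt k\,|C\cap X|.$$
We show that $W(C)\geq2|U|$ if $C$ is blocked, and that $W(C)\geq(1+\eta)|U|$ otherwise. If $C=\{y\}$, then $y$ is high and adjacent to all of $U$, so this is immediate. If $|C|\geq2$, then $W(C)\geq(1-o(1))|U|\sum_{y\in C}w(y)$, because every vertex of $Q$ is adjacent to all but $o(k)$ vertices of $U$. The sum of the weights is at least $2$, and it is at least $3$ if $|C|\geq3$ or $C$ contains a rich vertex. In the remaining blocked case, $C$ consists of two poor vertices of degree at least $(1+\gamma/4-o(1))k$, and each has weight at least $1+\gamma/5$. This proves the bounds on $W(C)$.

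The set $U$ is a clique, and every vertex of $X\setminus U$ has charge at least $k\geq\theta-3\sqrt k$. Therefore
\begin{align*}
0>\sum_{u\in X}(c(u)-\theta)
&\geq|U|\big(|U|-1+2j+(1+\eta)h-\theta\big)+2r(U)+t(U)\\
&=|U|(z+\eta h-2d)+2r(U)+t(U),
\end{align*}
which is the first inequality. Since $k\leq|U|+2j+h\leq2|U|$, it follows from \eqref{ez} that
$$z|U|\geq2\sigma-\frac{2\sigma(2j+h)}{k}+j(d-1).$$
As $\sigma/k=o(1)$, $d\geq2$, and $\eta|U|\geq1$, the second inequality follows.
\end{proof}

Call a vertex $u\in U$ {\it light} if $r(u)<d$ and $2r(u)+t(u)\leq2d$, and call $d-r(u)$ its {\it saving}. The saving is at least $\max\{1,t(u)/2\}$ and at most $d$. A light vertex has at most $2d$ neighbors in $\overline Q$. Every other vertex $u$ of $U$ satisfies $2r(u)+t(u)\geq2d$, with equality only if $r(u)=d$ and $t(u)=0$. By Claim~\ref{claim2}, the total saving $D$ of all light vertices satisfies
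\begin{equation}\label{eD}
D>\sigma\qquad\mbox{and}\qquad 2D>z|U|.
\end{equation}

\begin{claim}\label{claim3}
There are fewer than $4s$ light vertices, and $D<k^{0.9}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim3}]
Suppose that $P$ is a set of $4s$ light vertices. Then $\frac12e(P,\overline Q)\leq4sd\leq20k$. A $\frac12$-random subset of $P$ has at least $s$ vertices with probability at least $\frac12$. By Lemma~\ref{lspread}, there is a spread set $B\subseteq P$ of order $s$. Now $r(B)\leq s(d-1)<k-j$, contrary to Claim~\ref{claim1}.

Hence all but $O(\sqrt k)$ vertices $u$ of $U$ satisfy $2r(u)+t(u)\geq2d$. Lemma~\ref{lcluster}(d) gives $d\leq5\sqrt k$, and so $s\geq\sqrt k/6$.

Suppose that $D\geq k^{0.9}$. Let $B_1$ consist of the $\lfloor s/4\rfloor$ light vertices of largest saving, or of all light vertices if there are fewer. Its total saving is at least $D/20$, and $e(B_1,\overline Q)\leq sd/2\leq\frac23k$. Let $s_0=s-|B_1|$ and $P=U\setminus B_1$, and let $B_0$ be a $p$-random subset of $P$, where $p=(s_0+k^{0.3})/|P|$. Since $p\leq5/\sqrt k$, Lemma~\ref{lspread} applies.

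By Claim~\ref{claim2}, we have $r(U)<d|U|$. Hence $r(B_0)$ has mean at most $s_0d+O(k^{0.8})$. Its variance is at most $5\tau$ times its mean, which is $O(k^{1.6})$. By Chebyshev's inequality, $|B_0|\geq s_0$ and $r(B_0)\leq s_0d+k^{0.85}$ with high probability. We obtain a spread set $B$ of order $s$ with $B_1\subseteq B\subseteq B_0\cup B_1$ and
$$r(B)\leq sd-D/20+k^{0.85}<sd-\sigma=k-j,$$
contrary to Claim~\ref{claim1}.
\end{proof}

By \eqref{eD} and Claim~\ref{claim3}, we have $z=o(1)$. Together with \eqref{erho}, this gives $s+2d\leq2\sqrt{2k}+4$. Since $sd\geq k-o(k)$, it follows that $(s-2d)^2=o(k)$, and hence
$$d=(1+o(1))\sqrt{k/2}\qquad\mbox{and}\qquad s=(2+o(1))d.$$
Moreover, $\sigma<d$. Indeed, otherwise $(s+j-1)d\geq k$, and \eqref{etheta} gives $z\geq1$.

By \eqref{eD}, there is an inclusion-minimal set $B_1$ of light vertices with total saving more than $\sigma$. It has at most $\sigma+1\leq d<s$ vertices, and its total saving is at most $\sigma+d\leq2d$. Thus
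$$e(B_1,\overline Q)=r(B_1)+t(B_1)\leq d^2+4d\leq\tfrac23k.$$
Let $P$ be the set of vertices $u\in U$ with $r(u)=d$ and $t(u)=0$. By Claim~\ref{claim2}, at most $2D$ vertices of $U$ are neither light nor in $P$, so $|P|\geq k/2$. For $p=2s/|P|$, we have $p\cdot e(P,\overline Q)=2sd\leq20k$, and a $p$-random subset of $P$ has at least $s$ vertices with high probability. By Lemma~\ref{lspread}, there is a spread set $B$ of order $s$ with $B_1\subseteq B\subseteq B_1\cup P$. Then $r(B)<sd-\sigma=k-j$. This contradicts Claim~\ref{claim1} and completes the proof.
\end{proof}

For degeneracy, there is a further effect to control. A rich vertex of $N(B)$ also raises the degrees of the vertices of $X$ within the cutset. The next proof shows that this gain is offset by overlaps between the neighborhoods of the vertices of $B$.

\begin{proof}[Proof of Theorem~\ref{theorem2}]
We may assume that $\varepsilon<\frac1{10}$. Suppose that $G$ is a counterexample, let $\theta=k+2(1-\varepsilon)\sqrt{2k}$, and let $X$ and $Q$ be as in Lemma~\ref{lcluster}. Let $k+x$ be the average degree in $G$ of the vertices of $X$. For a rich vertex $y$, let $p_y=|N(y)\cap X|/|X|$. With all sums over the rich vertices, define
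$$r=\sum p_y,\qquad g(b)=\sum p_ye^{-bp_y},\qquad\mbox{and}\qquad q(b)=\sum\big(1-e^{-bp_y}\big).$$
Lemma~\ref{lcluster}(a) gives $x\geq0$ and $x+r<2(1-\varepsilon)\sqrt{2k}$.

Let $b$ be the smallest real number with $b\geq\varepsilon\sqrt k$ and $b+g(b)\geq x+\varepsilon\sqrt k$. Then $b\leq4\sqrt k$. We show that
\begin{equation}\label{eq}
q(b)\leq(1-\varepsilon/2)k.
\end{equation}
If $b=\varepsilon\sqrt k$, then $q(b)\leq br\leq3\varepsilon k$. Otherwise, $b+g(b)=x+\varepsilon\sqrt k$. For $a\geq0$, the inequality $\tanh(a/2)\leq a/2$ says that $2(1-e^{-a})\leq a(1+e^{-a})$. Taking $a=bp_y$ and summing gives $2q(b)\leq b(r+g(b))$. Hence
$$2\sqrt{2q(b)}\leq b+\frac{2q(b)}{b}\leq b+g(b)+r=x+r+\varepsilon\sqrt k\leq2(1-\varepsilon/2)\sqrt{2k},$$
which implies \eqref{eq}.

Let $B$ be a $p$-random subset of $X$, where $p=1-e^{-b/|X|}\leq5/\sqrt k$, and let $S=N(B)$. A rich vertex $y$ lies outside $S$ with probability $e^{-bp_y}$. By \eqref{eq} and Markov's inequality, $S$ contains fewer than $k$ rich vertices with probability at least $\varepsilon/2$. With high probability, $B$ is spread and $|B|=b+o(\sqrt k)$.

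Let $Y$ be the sum of $p_y$ over the rich vertices $y\notin S$ with $p_y\leq k^{-0.45}$. The vertices with larger $p_y$ contribute at most $r\exp(-\varepsilon k^{0.05})=o(1)$ to $g(b)$, so $\mathbb{E}Y=g(b)-o(1)$. All rich vertices with $p_y\leq k^{-0.45}$ lie in $\overline Q$. Apply Lemma~\ref{ltail} to $k^{0.45}Y$, which has mean at most $3k^{0.95}$, with $L=5\tau$ and $t=k^{0.85}$. We obtain $Y\geq g(b)-o(\sqrt k)$ with high probability.

Fix a set $B$ with all these properties. Each vertex of $B$ is adjacent to all but $8\tau$ vertices of $X$, so
$$\frac1{|X|}\sum_{u\in X}|N(u)\cap S|\leq k+x-(1-o(1))|B|-Y\leq k-\frac{\varepsilon}{2}\sqrt k.$$
On the other hand, Lemma~\ref{lcluster}(c) implies that every vertex of $X$ has at least $k-9\tau$ neighbors in $S$. Therefore $\Omega(\varepsilon k^{0.9})$ vertices of $X$ have at most $k-2$ neighbors in $S$.

Since $S$ is a cutset, some nonempty set $H\subseteq S$ induces minimum degree at least $k-1$. We have just seen that $H$ misses $\Omega(\varepsilon k^{0.9})$ vertices of $X$. Each vertex of $X$ is adjacent to all but $8\tau$ of these and has degree at most $k+\tau$. Hence $H\cap X=\emptyset$. Since $B$ is spread, $H$ contains no other low vertex, and consequently no poor vertex. So $H$ consists of fewer than $k$ rich vertices, which is impossible.
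\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
Asymptotic notation now refers to $\Delta\to\infty$. We may assume that $\varepsilon<\frac1{10}$, and it suffices to prove both parts with $4\varepsilon$ in place of $\varepsilon$.

\medskip\noindent
(i) Let $f=(1-4\varepsilon)\sqrt{2\Delta\ln\Delta}$. The neighborhood of any vertex is a cutset, so we may assume that some set $X$ of at most $\Delta$ vertices induces average degree more than $\Delta-f$. Fewer than $f\Delta$ edges leave $X$. Let $Q$ consist of $X$ and all vertices with at least $\varepsilon\Delta$ neighbors in $X$. Then $|Q\setminus X|\leq f/\varepsilon$, and every vertex outside $Q$ has at most $2\varepsilon\Delta$ neighbors in $Q$.

Write $\mad(Q)=\Delta-d$, so that $0\leq d<f$, and let $X'\subseteq Q$ induce average degree $\Delta-d$. Let $P$ consist of the $\lceil|X'|/2\rceil$ vertices of largest degree in $G[X']$. Each vertex of $P$ has at least $\Delta-2d$ neighbors in $X'$, and at most $d|P|$ edges join $P$ to vertices outside $Q$. Let $s=(1+\varepsilon)f-d$, and let $B$ be a $p$-random subset of $P$, where $p=s/|P|=o(1)$. Note that $s\geq\varepsilon f$ and
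$$sd\leq\frac{(1+\varepsilon)^2f^2}{4}\leq\frac{(1-3\varepsilon)^2}{2}\Delta\ln\Delta.$$

Let $y\in N(Q)$ have degree at least $\Delta-10f$. The set $Z=N(y)\setminus Q$ has at least $(1-3\varepsilon)\Delta$ vertices. Lemma~\ref{lcover} applies with $L=2f$ and
$$\mu_0\geq|Z|\exp\left(-\frac{(1+o(1))sd}{(1-3\varepsilon)\Delta}\right)\geq\Delta^{1/2+\varepsilon}.$$
By a union bound, with high probability each of these $O(\Delta^2)$ vertices $y$ has at least $10f$ neighbors outside $N(B)$. Fix such a set $B$ with $|B|=(1+o(1))s$, and let $S=N(B)$. Since $|N[B]|=o(\Delta^2)$, the set $S$ is a cutset. Every vertex of $S\setminus Q$ has at most $\Delta-10f$ neighbors in $S$.

Suppose that $\mad(S)>\Delta-f$, and let $H\subseteq S$ induce average degree $\mad(S)$. Then $G[H]$ has minimum degree at least $(\Delta-f)/2$. If $H$ has a vertex outside $Q$, then this vertex has at least $\Delta/4$ neighbors in $H\setminus Q$. So at least a sixth of $H$ lies outside $Q$, and the average degree of $G[H]$ is at most $\Delta-10f/6$, a contradiction.

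Hence $H\subseteq Q$. It follows that $|H|=(1+o(1))\Delta$ and $|Q\setminus H|=o(\Delta)$, so every vertex of $B$ has $(1-o(1))\Delta$ neighbors in $H$. The average degree of $G[H\cup B]$ is therefore at least
$$\frac{(\Delta-f)|H|+(2-o(1))\Delta|B|}{|H|+|B|}=\Delta-f+(1+o(1))s>\Delta-d.$$
This contradicts $\mad(Q)=\Delta-d$.

\medskip\noindent
(ii) Let $s=\lceil\sqrt{2\Delta\ln\Delta}\rceil$, $d=\lceil(1+2\varepsilon)\sqrt{\Delta\ln\Delta/2}\rceil$, and $m=\Delta+1-2d$. We use the standard first moment argument for balanced independent sets; compare \cite{assw}. Consider a random bipartite graph with two parts of order $m$ and edge probability $q=(1+\varepsilon)\sqrt{\ln\Delta/(2\Delta)}$. By the Chernoff bound, its maximum degree is at most $d$ with high probability. The expected number of pairs of $s$-sets, one in each part, with no edge between them is at most
$$(em/s)^{2s}e^{-qs^2}\leq\big(\Delta\cdot\Delta^{-1-\varepsilon}\big)^s=o(1).$$
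So there is such a bipartite graph $F$ of maximum degree at most $d$ with no such pair.

As in \cite{brrs}, take an arbitrarily long sequence of cliques of order $m$, and join consecutive cliques by copies of $F$. The resulting graph is connected and has maximum degree at most $\Delta$. It stays connected after deleting any set that misses at least $s$ vertices of each clique. Hence every cutset contains a clique of order at least $m-s+1\geq\Delta-(2+4\varepsilon)\sqrt{2\Delta\ln\Delta}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aub} G. Aubian, M. Bonamy, R. Bourneuf, O. Fontaine, and L. Picasarri-Arrieta, On cuts of small chromatic number in sparse graphs, arXiv:2510.01791.
\bibitem{assw} M. Axenovich, J.-S. Sereni, R. Snyder, and L. Weber, Bipartite independence number in graphs with bounded maximum degree, SIAM J. Discrete Math. 35 (2021) 1136--1148.
\bibitem{brrs} S. Bessy, J. Rauch, D. Rautenbach, and U.S. Souza, Sparse vertex cutsets and the maximum degree, Electron. J. Combin. 32(2) (2025) P2.32.
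\bibitem{bog} I.I. Bogdanov et al., On forest and bipartite cuts in sparse graphs, arXiv:2505.16179.
\bibitem{chyu} G. Chen and X. Yu, A note on fragile graphs, Discrete Math. 249 (2002) 41--43.
\bibitem{crr} V. Chernyshev, J. Rauch, and D. Rautenbach, Forest cuts in sparse graphs, arXiv:2409.17724.
\bibitem{fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20 (1992) 1893--1901.
\bibitem{glss} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, A tail bound for read-$k$ families of functions, Random Structures Algorithms 47 (2015) 99--108.
\bibitem{hrr} T. Hartel, J. Rauch, and D. Rautenbach, Degenerate vertex cuts in sparse graphs, arXiv:2512.21298.
\bibitem{nvv} A. Neopryatnaya, V. Verdenko, and V. Voronov, Edge cuts of bounded degree in sparse graphs, arXiv:2611.26556.
\end{thebibliography}

\end{document}
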